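\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The image of the Teichm\"uller space]{On the image of the
Teichm\"uller space of a surface with boundary under Luo's coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luo, for $\lambda\geq 0$, and Guo, for $\lambda<0$, showed that the
$\psi_\lambda$ edge invariant maps the Teichm\"uller space of a surface
with boundary onto an explicit convex polytope. We give a short proof
for all real $\lambda$. It uses the cosine law and Brouwer's fixed
point theorem, and needs no rigidity theorem or variational principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected surface with $\partial S\neq\emptyset$
and $\chi(S)<0$. Its Teichm\"uller space $T(S)$ consists of the
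hyperbolic metrics on $S$ with geodesic boundary, taken up to isotopy.
Luo \cite{boundary} found a coordinate on $T(S)$ analogous to Penner's
simplicial coordinate \cite{penner}, and in \cite{rigidity} he deformed
it to a family $\psi_\lambda$, $\lambda\in\mathbf R$. The image of
$T(S)$ in these coordinates was determined by Luo
\cite{boundary,rigidity} for $\lambda\geq0$ and by Guo \cite{guo} for
$\lambda<0$. Our aim is a simpler proof of their result.

We first fix the notation. An \emph{ideal triangulation} $T$ presents
$S$ as a finite union of hexagons, each with three alternate edges
marked, in which the marked edges are glued in pairs. We call a marked
edge, before the gluing, a \emph{side}, and write $\bar s$ for the side
glued to $s$. The pairs $\{s,\bar s\}$ are the \emph{edges} of $T$, and
$E$ is the set of them. The unmarked edges of the hexagons lie in
$\partial S$ and are called \emph{A-arcs}. Any three positive numbers
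are the side lengths of a unique hyperbolic right-angled hexagon
\cite[\S2.4]{buser}, and as usual we identify $T(S)$ with
$\mathbf R_{>0}^E$ by the lengths of the edges.

Given $l\in T(S)$, the \emph{r-coordinate} of a side $s$ is
$r(s)=(a+b-c)/2$, where $a,b$ are the lengths of the A-arcs adjacent to
$s$ in its hexagon and $c$ is the length of the A-arc opposite to $s$.
Put
$$F_\lambda(r)=\int_0^r\cosh^\lambda(t)\,dt,\qquad
M_\lambda=\int_0^\infty\cosh^\lambda(t)\,dt,$$
so that $M_\lambda<\infty$ exactly when $\lambda<0$. The
\emph{$\psi_\lambda$ edge invariant} of $l$ is
$$\psi_\lambda(e)=F_\lambda(r(s))+F_\lambda(r(\bar s)),
\qquad e=\{s,\bar s\}\in E.$$
This defines a map $\Psi_\lambda:T(S)\to\mathbf R^E$.

An \emph{edge path} $(H_0,e_1,H_1,\dots,e_n,H_n)$, $n\geq1$, is a walk
that passes from the hexagon $H_{i-1}$ to the hexagon $H_i$ across the
edge $e_i$ and never turns straight back. We record it by the sides
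$s_1,\dots,s_n$ through which it enters $H_1,\dots,H_n$. Thus
$e_i=\{s_i,\bar s_i\}$, and the requirement is that $s_i$ and
$\bar s_{i+1}$ be distinct sides of one hexagon for $1\leq i<n$. The
path is an \emph{edge cycle} if this also holds for $i=n$, with
$s_{n+1}=s_1$. A path or cycle is \emph{fundamental} if no edge occurs
in it more than twice. This is the sense in which the terms are used in
the proofs of \cite{guo}. If a hexagon is glued to itself along $e$, a
path is allowed to cross $e$; otherwise nothing in Theorem \ref{main}
would bound $z(e)$ from below.

\begin{theorem}[Luo \cite{rigidity}]\label{embedding}
The map $\Psi_\lambda$ is a smooth embedding for every
$\lambda\in\mathbf R$.
\end{theorem}

We shall neither use nor reprove Theorem \ref{embedding}. The result we
prove is the following.

\begin{theorem}[Luo \cite{rigidity}, Guo \cite{guo}]\label{main}
Let $(S,T)$ be an ideally triangulated surface. For $0<M\leq\infty$ let
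$P(M)$ be the set of $z\in\mathbf R^E$ such that
\begin{enumerate}
\item[1.] $z(e)<2M$ for every edge $e$;
\item[2.] $\sum_{i=1}^n z(e_i)>-2M$ for every fundamental edge path;
\item[3.] $\sum_{i=1}^n z(e_i)>0$ for every fundamental edge cycle.
\end{enumerate}
Then $\Psi_\lambda(T(S))=P(M_\lambda)$ for all $\lambda\in\mathbf R$.
This set is an open convex polytope, bounded if $\lambda<0$. For
$\lambda_1<\lambda_2<0<\lambda_3$,
$$\Psi_{\lambda_1}(T(S))\subset\Psi_{\lambda_2}(T(S))\subset
\Psi_0(T(S))=\Psi_{\lambda_3}(T(S)),$$
and $\bigcap_{\lambda\leq0}\Psi_\lambda(T(S))=\emptyset$.
\end{theorem}

The proofs in \cite{rigidity,guo}, like that of Yang's analogue for
decorated surfaces \cite{yang}, show that the image is open and closed
in the polytope. Openness comes from Theorem \ref{embedding}, which
rests on the construction of a strictly concave energy. For closedness,
Guo separates the degenerating hexagons into three types, builds a graph
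from them, smooths it, and extracts a curve. For $\lambda=0$, Luo
\cite{boundary} argues instead by maximizing an energy and using linear
programming duality.

Here we solve $\Psi_\lambda(l)=z$ directly, by applying Brouwer's
theorem to a large cube of edge lengths. A single formula, in the
variables $\tanh r(s)$, shows that the fixed point lies in the interior
of the cube. The case $\lambda\geq0$ follows by truncating $F_\lambda$.
Nothing is differentiated, and the description of the image remains
valid with any continuous, odd, strictly increasing function in place of
$F_\lambda$ and its supremum in place of $M_\lambda$.

Several ingredients are borrowed. The easy inclusion
$\Psi_\lambda(T(S))\subset P(M_\lambda)$ is proved as in \cite{guo}. The
identity in Lemma \ref{formula} is a variant of Luo's tangent law, and
Lemma \ref{limit}(1) and the idea of following long edges past
collapsing A-arcs come from \cite{rigidity,guo}. Composing a map with
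the projection to a convex set before applying Brouwer's theorem is the
standard way to solve the variational inequalities of Hartman and
Stampacchia \cite{hs}. For circle patterns, Zhou \cite{zhou} used degree
theory to make existence independent of rigidity.

Section 2 contains the formula and its two consequences. Theorem
\ref{main} is proved in Section 3.

\section{Limits of hyperbolic hexagons}

Consider a hyperbolic right-angled hexagon with sides of lengths
$l_1,l_2,l_3$ and opposite A-arcs of lengths
$\theta_1,\theta_2,\theta_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. The
cosine law \cite[\S2.4]{buser} reads
$$\cosh l_i=\frac{\cosh\theta_i+\cosh\theta_j\cosh\theta_k}
{\sinh\theta_j\sinh\theta_k}.$$
It also holds with $l$ and $\theta$ interchanged, so the r-coordinates
$r_i=(\theta_j+\theta_k-\theta_i)/2$ are continuous functions of
$(l_1,l_2,l_3)$. Put $t_i=\tanh r_i\in(-1,1)$. Since
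\begin{equation}\label{positive}
r_i+r_j=\theta_k>0,
\end{equation}
we have $t_i+t_j>0$.

\begin{lemma}\label{formula}
In every hyperbolic right-angled hexagon,
$$\sinh^2\frac{l_i}2=\frac{1-t_i^2}{(t_i+t_j)(t_i+t_k)}
>\frac{1-t_i}{t_i+t_j}.$$
\end{lemma}

\begin{proof}
Subtracting $1$ from both sides of the cosine law gives
$$2\sinh^2\frac{l_i}2
=\frac{\cosh\theta_i+\cosh(\theta_j-\theta_k)}{\sinh\theta_j\sinh\theta_k}
=\frac{2\cosh r_j\cosh r_k}{\sinh(r_i+r_k)\sinh(r_i+r_j)}.$$
The equality follows from $\sinh(r_i+r_j)=(t_i+t_j)\cosh r_i\cosh r_j$
and $\cosh^{-2}r_i=1-t_i^2$. The inequality holds because
$t_i+t_k<1+t_i$.
\end{proof}

\begin{lemma}\label{limit}
Take a sequence of hexagons along which $t_1,t_2,t_3$ converge.

(1) If $l_i\to0$, then $t_i\to1$.

(2) If $l_i\to\infty$ and $\lim t_i>-1$, then there is $j\neq i$ with
$t_i+t_j\to0$ and $l_j\to\infty$.
\end{lemma}

\begin{proof}
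(1) By Lemma \ref{formula}, $0<1-t_i<2\sinh^2(l_i/2)$.

(2) By Lemma \ref{formula}, $(t_i+t_j)(t_i+t_k)\to0$, so one factor, say
$t_i+t_j$, tends to $0$. Then $\lim t_j=-\lim t_i<1$, and therefore
$\sinh^2(l_j/2)>(1-t_j)/(t_i+t_j)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $x$ be any real function on the sides, and put $w(e)=x(s)+x(\bar s)$
for $e=\{s,\bar s\}$. Along an edge path $s_1,\dots,s_n$, grouping the
terms by hexagons gives
\begin{equation}\label{sum}
\sum_{i=1}^n w(e_i)=x(\bar s_1)
+\sum_{i=1}^{n-1}\bigl[x(s_i)+x(\bar s_{i+1})\bigr]+x(s_n).
\end{equation}
Each bracket involves two distinct sides of one hexagon. For an edge
cycle the two end terms form one more such bracket.

\begin{lemma}\label{exist}
Let $F:\mathbf R\to\mathbf R$ be continuous and odd, with a finite limit
$M>0$ at $+\infty$. Define $\Psi:T(S)\to\mathbf R^E$ as $\Psi_\lambda$
was defined, with $F$ in place of $F_\lambda$. Then every $z\in P(M)$
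lies in the image of $\Psi$.
\end{lemma}

\begin{proof}
For an integer $m\geq2$, let $p_m:\mathbf R^E\to[1/m,m]^E$ move each
coordinate to the nearest point of $[1/m,m]$. The map
$$l\longmapsto p_m\bigl(l+\Psi(l)-z\bigr)$$
sends the cube $[1/m,m]^E$ continuously to itself, so by Brouwer's
theorem it has a fixed point $l^{(m)}$. Writing $w^{(m)}=\Psi(l^{(m)})$,
we have for every edge $e$
\begin{equation}\label{fixed}
\begin{aligned}
w^{(m)}(e)>z(e)&\ \Longrightarrow\ l^{(m)}(e)=m,\\
w^{(m)}(e)<z(e)&\ \Longrightarrow\ l^{(m)}(e)=1/m.
\end{aligned}
\end{equation}
Let $r^{(m)}$ denote the r-coordinates of $l^{(m)}$. Pass to a
subsequence along which $l^{(m)}(e)\to l(e)\in[0,\infty]$ for every edge
and $\tanh r^{(m)}(s)\to t(s)\in[-1,1]$ for every side. The function
$F\circ\operatorname{artanh}$ extends to a continuous odd function $G$
on $[-1,1]$ with $G(1)=M$. Hence, with $x(s)=G(t(s))$,
$$w^{(m)}(e)\to w(e)=x(s)+x(\bar s),\qquad e=\{s,\bar s\}.$$
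It suffices to show that no $l(e)$ is $0$ or $\infty$. For then
$l^{(m)}$ lies in the interior of its cube for large $m$, and
\eqref{fixed} gives $\Psi(l^{(m)})=z$.

\smallskip
\emph{Case 1: $l(e)=0$ for some $e$.} Lemma \ref{limit}(1) and condition
1 give $w(e)=2M>z(e)$. By \eqref{fixed}, $l^{(m)}(e)=m$ for large $m$, a
contradiction.

Thus $l^{(m)}(e)>1/m$ for all $e$ and all large $m$, and \eqref{fixed}
gives $w(e)\geq z(e)$ for all $e$. In particular $w$ satisfies
conditions 2 and 3.

\smallskip
\emph{Case 2: $l(e)=\infty$ for some $e$.} Call both sides of such an
edge \emph{long}. Choose a long side $s_1$ for which $t(\bar s_1)$ is
least. If $s_i$ is long and $t(s_i)>-1$, then Lemma \ref{limit}(2)
provides another long side of the same hexagon, which we name
$\bar s_{i+1}$, with $t(s_i)+t(\bar s_{i+1})=0$. As $G$ is odd,
$$x(s_i)+x(\bar s_{i+1})=0.$$
Continue with the long side $s_{i+1}$, and stop at the first $n$ for
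which either $t(s_n)=-1$ or $s_{n+1}\in\{s_1,\dots,s_n\}$. The sides
$s_1,\dots,s_n$ are distinct, so they form a fundamental edge path, and
all its brackets in \eqref{sum} vanish.

If $t(s_n)=-1$, then $t(\bar s_1)=-1$ by the choice of $s_1$. So
$\sum_{i=1}^n w(e_i)=-2M$, contrary to condition 2. If $s_{n+1}=s_k$
with $k\leq n$, then $s_k,\dots,s_n$ is a fundamental edge cycle with
$\sum_{i=k}^n w(e_i)=0$, contrary to condition 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $l\in T(S)$ and $x(s)=F_\lambda(r(s))$. Since $F_\lambda$ is odd and
strictly increasing, $|x(s)|<M_\lambda$, and by \eqref{positive} any two
distinct sides $s,s'$ of a hexagon satisfy $x(s)+x(s')>0$. So
$\Psi_\lambda(l)$ satisfies condition 1, and by \eqref{sum} it satisfies
conditions 2 and 3. Hence $\Psi_\lambda(T(S))\subset P(M_\lambda)$.

For $\lambda<0$ the reverse inclusion is Lemma \ref{exist}. Let
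$\lambda\geq0$ and $z\in P(\infty)$. Choose $N>\sum_{e\in E}|z(e)|$.
Then $z\in P(N)$, because a fundamental edge path uses each edge at most
twice. Apply Lemma \ref{exist} to the truncation
$F=\max(-N,\min(F_\lambda,N))$. We obtain $l\in T(S)$ such that the
numbers $x(s)=F(r(s))$ satisfy $x(s)+x(\bar s)=z(e)$ on every edge
$e=\{s,\bar s\}$. Since $F$ is odd and nondecreasing, the three values
$x_1,x_2,x_3$ in any hexagon have nonnegative pairwise sums by
\eqref{positive}, which implies $|x_i|\leq x_1+x_2+x_3$. The sums
$x_1+x_2+x_3$ are thus nonnegative, and their total over all hexagons is
$\sum_{e}z(e)<N$. So $|x(s)|<N$ for every side. This means that
$x(s)=F_\lambda(r(s))$, and $\Psi_\lambda(l)=z$.

We have shown that $\Psi_\lambda(T(S))=P(M_\lambda)$. This set is given
by finitely many strict linear inequalities, so it is an open convex
polytope. A single edge is a fundamental edge path, so its points
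satisfy $|z(e)|<2M_\lambda$, and it is bounded for $\lambda<0$. The
inclusions hold because $P(M)$ increases with $M$, while $M_\lambda$
increases with $\lambda$ and equals $\infty$ for $\lambda\geq0$.
Finally, $M_\lambda\to0$ as $\lambda\to-\infty$ by dominated
convergence, so only $z=0$ could belong to every $P(M_\lambda)$. But an
edge invariant is never $0$: its sum over all edges is the sum over the
hexagons of $F_\lambda(r_1)+F_\lambda(r_2)+F_\lambda(r_3)$, and these
terms are positive by \eqref{positive}.
\end{proof}

\end{document}
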